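\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\vol}{{\rm vol}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Can the Universe Return to its Initial State?]{Can the Universe Return to its Initial State? Implications for Equilibrium Ensembles, Causal Patches and Cyclic Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holman and Mersini-Houghton argued, from a perturbative minisuperspace model, that gravitational dynamics prevents equilibrium and Poincar\'e recurrence. Here we prove a version of this claim in classical general relativity, without symmetry, perturbation theory or geodesic completeness. Tipler's no-return theorem needs the strong energy condition, which inflation violates. We need only the null energy and null generic conditions, so the inflaton potential is arbitrary. We show that a closed universe can return arbitrarily close to an earlier state, up to gauge transformations connected to the identity, only if no observer has an event horizon and space is a quotient of the three-sphere. Every such quotient does support recurrence. We also drop the generic condition for exactly cyclic universes, and show that the possible spatial topologies are then precisely those with geometry $S^3$, $S^2\times\mathbb{R}$ or $\mathbb{E}^3$.
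\end{abstract}

\maketitle

\section{Introduction}

A common way to judge the initial conditions for inflation is to treat them as a fluctuation of a system in equilibrium. One weights a state by $\exp S$, with $S$ the de Sitter entropy \cite{gh}, and appeals to Poincar\'e recurrence to produce even the rarest states again and again \cite{dks,as}. Recurrent cosmologies of this kind continue to be proposed \cite{cdd}. They all raise the same dynamical question: can a gravitating universe come back to where it started?

Holman and Mersini-Houghton \cite{hm1,hm2} answered that it cannot. In their model of the landscape, the backreaction of long wavelength modes removes part of the phase space. They concluded that equilibrium, Poincar\'e cycles and the causal patch arguments built on them all fail. Their reasoning is heuristic and is carried to quadratic order about a homogeneous background. It also needs some qualification, since the Einstein static universe contains both matter and gravity and recurs trivially.

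The purpose of this letter is to replace the no-recurrence claim by a theorem of the full nonlinear classical theory, and to locate its exceptions. Under the null energy and null generic conditions, we prove that recurrence is excluded by an event horizon, and also by an infinite fundamental group (Theorem~\ref{th:main}). For exactly cyclic universes the null energy condition alone determines the possible topologies (Theorem~\ref{th:cyclic}).

The closest earlier result is Tipler's no-return theorem \cite{tipler}; see also \cite{gal84}. It assumes the strong energy condition and a timelike generic condition, so it does not cover an inflaton or a positive cosmological constant. The weak energy condition forbids global recollapse for some topologies \cite{ks}, but this says nothing about $S^2\times S^1$, connected sums of spherical spaces, or negative potentials. Under the null energy condition the main tools are the null splitting theorem \cite{gal00}, the theorems of Galloway and Ling \cite{gl1,gl2}, and the area theorem for horizons \cite{he,cdgh,ming}. These either assume geodesic completeness or conclude that it fails. They do not settle our question, because a recurrent universe can be incomplete: a light ray may be blueshifted on every cycle. An example is given below.

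We therefore need an area theorem that does not rely on completeness. The idea is to follow a one-parameter family of light fronts. Such a family sweeps out spacetime volume, the available volume is finite, and this limits the area that the fronts can gain on average. The use of an infinite cyclic cover, obtained from Agol's theorem \cite{agol}, follows \cite{gl2}. Area comparison along null cones is standard \cite{grant}, and Theorem~\ref{th:cyclic} is modelled on Milnor's bound on the growth of the fundamental group \cite{milnor}.

\section{Can the Universe Return to its Initial State}

Let $(M,g)$ be a smooth, four-dimensional, globally hyperbolic spacetime whose Cauchy surface $\Sigma$ is closed, connected and orientable. By \cite{bs} we may write
\be
\label{eq:metric}
M=\mathbb{R}\times\Sigma,\qquad g=-N^2dt^2+h_t,
\ee
where the slices $\Sigma_t$ are Cauchy surfaces and $\Sigma_0$ is any given smooth spacelike one. Put $M_T=[-T,T]\times\Sigma$, and write $p\ll q$ for $q\in I^+(p)$.

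We assume throughout the null energy condition (NEC), $R_{ab}k^ak^b\geq0$ for null $k$. We call $M$ {\em generic} if every inextendible null geodesic has a point where the tidal matrix ${\cal R}_{AB}=R_{acbd}e_A^ak^ce_B^bk^d$ is nonzero. Here $e_A$ is an orthonormal basis of $k^\perp/k$. This is the usual null generic condition \cite{he}. The trace of ${\cal R}$ is $R_{ab}k^ak^b$.

We call $M$ {\em recurrent} if for every $T$ there are embeddings $\Phi_j:M_T\to M$ with the following properties. They preserve the time orientation and map each $\Sigma_t$ to a Cauchy surface, $\Phi_j^*g\to g$ in $C^\infty$, and any given compact set lies in the past of $W_j=\Phi_j(M_T)$ for all large $j$. The returns are {\em untwisted} if the $\Phi_j$ can be chosen homotopic to the inclusion.

This is what a return of the initial data amounts to. Let $M$ be the maximal development of data on $\Sigma_0$ for Einstein's equations with a scalar field and any smooth potential. Suppose that the data on Cauchy surfaces $\Sigma^{(j)}$ converge smoothly to those on $\Sigma_0$, and that the $\Sigma^{(j)}$ eventually lie to the future of every compact set. Cauchy stability \cite{ring} supplies the $\Phi_j$, with $\Phi_j(\Sigma_0)=\Sigma^{(j)}$. They are untwisted when data are identified only under diffeomorphisms connected to the identity, which are the ones generated by the constraints.

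It remains to check that the lower halves of the $W_j$ also move to the future. For large $j$, causal curves in $W_j$ have length at most some $L$, while the $t$-lines of its upper half have length at least some $\delta>0$. Given $R$, choose more than $L/\delta$ disjoint upper halves to the future of $\Sigma_R$, and take $\Sigma^{(j)}$ beyond them all. If $W_j$ had a point in $J^-(\Sigma_R)$, we could join it to $\Sigma^{(j)}$ by a timelike curve inside $W_j$ of length greater than $L$. So it has no such point.

We call the $W_j$ {\em windows}. Passing to a subsequence, we take $W_0,W_1,\dots$ to be disjoint, ordered in time, and as close to $M_T$ as we wish. Sliding along the normals to the slices gives each window coordinates $(t,x)\in M_T$ in which the metric has the form (\ref{eq:metric}). Balls and distances in a window refer to $h_0$. Nothing is assumed about the geometry between the windows.

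\medskip\noindent{\it A family of light fronts.}
Let $\hat M$ be $M$ or a covering space of it, with hats denoting lifts. Let $\Sigma^*$ be a smooth spacelike Cauchy surface with future unit normal $n$. Let $f$ be a smooth function on $\hat\Sigma^*$ such that $\{0<f<1\}$ is relatively compact. Put $D_s=\{f\geq s\}$ and, for $p$ in the past of $\hat\Sigma^*$,
\be
u(p)=\max\{f(q):q\in J^+(p)\cap\hat\Sigma^*\}.
\ee
Then $J^-(D_s)=\{u\geq s\}$, and $u$ does not increase along future-directed causal curves.

Suppose that $s=f(q)\in(0,1)$ is a regular value, as almost every value is. From $q$ send the past-directed null geodesic $\gamma_q(\lambda)$ with initial tangent $k=-|\nabla f|\,n-\nabla f$. We say that this ray is {\em live} while it lies on the front $\partial J^-(D_s)$. We use the standard properties of achronal boundaries \cite{he}. In the past of $\hat\Sigma^*$ the front is covered by live rays, and $u=s$ on it. Each ray is live on an interval of $\lambda$ starting at $0$. Before the end of that interval it has no focal point and meets no other live ray.

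Let $y(q,\lambda)^2$ be the cross-sectional area of a thin bundle of rays from $\{f=s\}$, relative to its initial area. With $\sigma$ the shear and a prime denoting $d/d\lambda$, Raychaudhuri's equation gives, along a live ray,
\be
\label{eq:ray}
y''=-\frac12\left(R_{ab}k^ak^b+|\sigma|^2\right)y\leq0,\qquad y(0)=1,\qquad y'\leq b.
\ee
Here $b\geq0$ is an upper bound for $y'(0)$. It depends only on bounds for $\nabla f$, $\nabla^2f$ and the extrinsic curvature of $\Sigma^*$.

We weight the rays by $d\mu=ds\,dA$, where $dA$ is the area element of $\{f=s\}$. By the coarea formula $d\mu=|\nabla f|\,d\vol$, so $\mu$ is a finite measure. The spacetime volume swept out by the live rays is
\be
\label{eq:vol}
d\Vol=y^2\,d\lambda\,d\mu .
\ee
To see this, use coordinates $(s,q^1,q^2)$ on $\hat\Sigma^*$. Since all the rays are null geodesics, the products $g(k,\partial_s\gamma)=-1$ and $g(k,\partial_A\gamma)=0$ keep their initial values. The Gram determinant of $k,\partial_s\gamma,\partial_1\gamma,\partial_2\gamma$ is therefore $-\det g(\partial_A\gamma,\partial_B\gamma)$, which gives (\ref{eq:vol}).

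For a spacelike Cauchy surface $S$ in the past of $\Sigma^*$, define the mean area $A(S)=\int y^2d\mu$. The integral runs over the rays that are live on reaching $\hat S$, and $y$ is evaluated there. By the area formula,
\be
\label{eq:area}
A(S)\geq\int_0^1{\rm area}\;\partial\left(J^-(D_s)\cap\hat S\right)ds .
\ee

\medskip\noindent{\it Focusing in the windows.}
Assume now that $M$ is recurrent and generic. The space of null directions at $\Sigma_0$ is compact. So for all large $T$, every null geodesic has ${\cal R}\neq0$ at some point with $|t|<T$. Fix such a $T>1$.

\begin{lemma}
\label{lem:focus}
There is $\kappa\in(0,1)$ with the following property for all large $i$. If a live ray, from any family of fronts, crosses $W_i$ and $y$ is monotone during the crossing, then the smaller end value of $y$ is at most $\kappa$ times the larger.
\end{lemma}

\noindent{\it Proof.} Otherwise there are crossings of windows $W_i$, with $i\to\infty$, on which the ratio of the end values tends to $1$. Pull them back to $M_T$ and rescale $\lambda$ so that $|dt/d\lambda|=1$ at $t=0$. A subsequence converges to a null geodesic $\gamma$ of $g$ that crosses $M_T$.

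Normalize each $y$ to have maximum $1$ on its crossing. These functions are concave and tend uniformly to $1$, so $y'\to0$ uniformly on interior intervals. Integrating (\ref{eq:ray}) and using the NEC, we find that $\sigma\to0$ in $L^2$ on such intervals. The expansion $2y'/y$ also tends to zero, so the null second fundamental form $B$ tends to zero in $L^2$. In a parallel frame, $B'+B^2+{\cal R}=0$. The first two terms tend to zero as distributions, while ${\cal R}$ converges uniformly to the tidal matrix of $\gamma$. That matrix therefore vanishes for $|t|<T$, contrary to the choice of $T$. \hfill$\square$

\medskip
Discard the windows to which the lemma does not apply. Fix $m$, take $j>m+3$, and let $\Sigma^*$ be the middle slice $t=0$ of $W_j$. Let $S$ be the middle slice of $W_0$, and let $S_t$, $0\leq t\leq1$, be the slices of $W_{m+1}$. Let $K\subset M$ be the compact region from the bottom of $W_0$ to the top of $W_{m+2}$. It does not depend on $j$.

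Consider a ray that is still live at $\hat S$. There are two cases.

If $y'\leq0$ at $\hat S_t$, then by concavity $y$ is nonincreasing from there on. The ray crosses $W_m,\dots,W_1$, so $y|_S\leq\kappa^m\,y|_{S_t}$.

If $y'>0$ at $\hat S_t$, then $y$ has been increasing since the source. Let $Y$ be the maximum of $y$ on the part of the ray from the top of $W_{m+2}$ to $\hat S$. Lemma~\ref{lem:focus}, applied to $W_{m+2}$, shows that this part starts with $y\leq\kappa Y$. Hence
\[
(1-\kappa^2)Y^2\leq\int\max(2yy',0)\,d\lambda ,
\]
with the integral taken over the same part. Wherever $y'>0$ in this integral, the ray has expanded through the $j-m-3$ windows $W_{j-1},\dots,W_{m+3}$. So at such points $y\geq\kappa^{-(j-m-3)}$, and (\ref{eq:ray}) gives $2yy'\leq2b\,\kappa^{j-m-3}y^2$. Finally, $y|_S\leq Y$.

In our applications the region swept by the live rays will project one-to-one into $M$. Combining the two cases, integrating over $\mu$ and using (\ref{eq:vol}), we then obtain
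\be
\label{eq:master}
A(S)\leq\kappa^{2m}A(S_t)+\frac{2b\,\kappa^{j-m-3}}{1-\kappa^2}\,\Vol(K).
\ee
This is the area theorem that we need. If $b$ stays bounded, the last term disappears as the source recedes to the future, however large the universe becomes between the windows. Read forward in time, (\ref{eq:master}) then says that the mean area grows exponentially with the number of returns.

We next bound the two areas. Fix $r>0$, below the injectivity radius of $h_0$, so small that in every window the ball $B(x,r)$ of the middle slice lies in $I^+(-T,x)\cap I^-(T,x)$ for all $x$.

\begin{lemma}
\label{lem:bounds}
There are constants $a_0>0$ and $C$, independent of $m$, $j$ and $f$, such that:

(i) If for every $s\in(0,1)$ both $J^-(D_s)$ and its complement contain a ball of radius $r$ in $\hat S$, then $A(S)\geq a_0$.

(ii) In the coordinates of $W_{m+1}$,
\be
\label{eq:upper}
\int_0^1A(S_t)\,dt\leq C\int_0^1\vol\{x\in\hat\Sigma:u(1,x)\leq s\leq u(0,x)\}\,ds .
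\ee
\end{lemma}

\noindent{\it Proof.} (i) Move a ball of radius $r$ continuously from one of the two positions to the other. At some stage exactly half of its volume lies in $J^-(D_s)$. The relative isoperimetric inequality in that ball gives a uniform lower bound on the area of the boundary. Now use (\ref{eq:area}).

(ii) Fix $s$, and map $(q,t)$ to the spatial position $x$ of the live ray $\gamma_q$ at time $t$. The front is achronal, so it meets each $t$-line at most once. The map is therefore one-to-one, apart from the null set of points where rays cease to be live. The velocity $\partial x/\partial t$ has $h_t$-length $N$ and is orthogonal to the section of the front, so the Jacobian relative to $dA\,dt$ is $Ny^2$. Each image point satisfies $u(1,x)\leq u(t,x)=s\leq u(0,x)$. Since $N$ and $h_t$ are uniformly comparable to $1$ and $h_0$, integration over $s$ gives (\ref{eq:upper}). \hfill$\square$

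\medskip
Suppose that for every $m$ and $j$ we can choose $f$ so that the hypothesis of (i) holds, and so that $b$ and the right side of (\ref{eq:upper}) are bounded by a constant $C_1$ independent of $m$ and $j$. Average (\ref{eq:master}) over $t$ and let $j\to\infty$. The result is
\be
\label{eq:contra}
0<a_0\leq C_1\kappa^{2m}\qquad\mbox{for every }m,
\ee
which is impossible. We now exhibit two situations in which such an $f$ exists.

\medskip\noindent{\it Event horizons.}
Suppose that a future-inextendible timelike curve $\Gamma$ has $I^-(\Gamma)\neq M$. Pick $p_0\notin I^-(\Gamma)$, so that $I^+(p_0)$ is disjoint from $I^-(\Gamma)$. Discarding finitely many windows, we may assume that $\Gamma$ and $I^+(p_0)$ cross all of them. Take $\hat M=M$.

The curve $\Gamma$ leaves $W_j$ at some point $(T,x_j)$, so the ball $B(x_j,r)\subset\Sigma^*$ lies in $I^-(\Gamma)$. Let $f$ be a bump function of fixed profile supported in this ball, with $0\leq f\leq1=f(x_j)$. Then $b$ is bounded. Since $0\leq u\leq1$, the right side of (\ref{eq:upper}) is at most $C\vol(\Sigma)$.

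For $s\in(0,1)$, the set $J^-(D_s)$ meets the top of $W_0$, so it contains a ball of radius $r$ in $S$. It lies in $I^-(\Gamma)$ and so misses $I^+(p_0)$. But $I^+(p_0)$ meets the bottom of $W_0$, so it too contains such a ball. This gives (\ref{eq:contra}). Hence $I^-(\Gamma)=M$ for every $\Gamma$: no observer has an event horizon.

\medskip\noindent{\it Infinite fundamental group.}
Suppose that the returns are untwisted and that $\pi_1(\Sigma)$ is infinite. A closed three-manifold with infinite fundamental group has a finite cover with positive first Betti number (\cite{agol}; see \cite{gl2} for the reduction to prime manifolds). Untwisted returns lift to any finite cover. We may therefore replace $M$ by that cover, which is again recurrent and generic.

There is then an infinite cyclic cover $\hat\Sigma$, with deck generator $\tau$, and a smooth function $f_0$ on it with $f_0\circ\tau=f_0+1$. Because the $\Phi_j$ are untwisted, they have lifts that commute with $\tau$. Take $f=f_0$ in the coordinates of $\hat W_j$. Then $b$ is bounded and
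\be
\label{eq:equiv}
u\circ\tau=u+1 .
\ee
The live rays lie in $\{0<u<1\}$, which projects one-to-one into $M$, as required for (\ref{eq:master}). The function $u$ is bounded on compact sets, so by (\ref{eq:equiv}) it tends to $+\infty$ and $-\infty$ at the two ends of $\hat S$. The hypothesis of Lemma~\ref{lem:bounds}(i) follows.

For the upper bound we use the absence of horizons, which we have just proved. Every $t$-line of $M$ eventually has all of $\Sigma_1$ in its past. By compactness, for large $T$ every point of $\Sigma_1$ lies in the chronological past of every point of $\Sigma_T$. Choose $T$ this large at the outset. The same property then holds in the windows, since it is stable under small changes of the metric.

Now work in $\hat W_{m+1}$. Follow a causal curve from $(0,x)$ to a point of $\hat\Sigma^*$ where $f=u(0,x)$. It crosses the top of the window at a point $(T,x')$ with $u(T,x')\geq u(0,x)$. Some translate $(T,\tau^lx')$ lies in the future of $(1,x)$. The coordinate speed of light in the windows is uniformly bounded, so $x'$ and $\tau^lx'$ both lie within a fixed distance of $x$. Hence $|l|=|f_0(\tau^lx')-f_0(x')|$ is at most a fixed number $l_0$, and
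\[
u(1,x)\geq u(T,\tau^lx')\geq u(0,x)-l_0 .
\]
By (\ref{eq:equiv}), the right side of (\ref{eq:upper}) equals $C\int_\Sigma[u(0,x)-u(1,x)]\,d\vol$, which is at most $Cl_0\vol(\Sigma)$. We again reach (\ref{eq:contra}).

A closed three-manifold with finite fundamental group is a spherical space form, that is, a quotient of the round $S^3$ \cite{afw}. We have therefore proved the following.

\begin{theorem}
\label{th:main}
Let $M$ be recurrent and generic, and let it obey the NEC. Then:

(a) No observer in $M$ has an event horizon.

(b) If the returns are untwisted, $\Sigma$ is a spherical space form.
\end{theorem}

The conclusion of (b) cannot be strengthened. On any spherical space form, the Einstein static metric is recurrent and has $R_{ab}k^ak^b>0$. In units with $8\pi G=1$, the static universe of radius $a$ is supported by an angular scalar field with constant potential $V$ and $\dot\phi^2=V=2/a^2$.

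Nor can the generic condition be dropped. On $\mathbb{R}\times S^1\times S^2$, consider
\be
\label{eq:example}
g=-dt^2+(dx+2\sin x\,dt)^2+\frac14\,d\Omega^2 .
\ee
This metric is globally hyperbolic and independent of $t$, so it is recurrent with untwisted returns. The $(t,x)$ factor has curvature $4\cos2x$ and the sphere has curvature $4$. Thus $R_{ab}k^ak^b=4(1-\cos2x)|k_\perp|^2\geq0$, where $k_\perp$ is the part of $k$ tangent to the sphere. Light moving along the circle obeys $dx/dt=\pm1-2\sin x$, so the observer at $x=\pi$ sees only $5\pi/6<x<7\pi/6$. Both (a) and (b) fail. Moreover, the ray that stays at $x=\pi/6$ has $dt/d\lambda\propto e^{\sqrt3\,t}$ and is future incomplete. Recurrence and the NEC therefore do not imply null completeness.

\section{Equilibrium ensembles, causal patches and cyclic universes}

We now turn to the proposals that rest on recurrence.

\begin{itemize}

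\item Equilibrium ensembles.

For a scalar field with any potential, $R_{ab}k^ak^b=8\pi G\,(k^a\partial_a\phi)^2$. Call initial data {\em rolling} if $\partial_a\phi$ is timelike everywhere on $\Sigma_0$. This is an open condition, and it allows arbitrarily large inhomogeneities in the metric. Every null geodesic crosses $\Sigma_0$, so the development of rolling data is generic. Theorem~\ref{th:main} thus needs no hypothesis on the later evolution.

Let ${\cal P}$ be the space of smooth solutions of the constraints on $\Sigma$, with the $C^\infty$ topology, modulo diffeomorphisms connected to the identity. By an {\em evolution rule} we mean a Borel map $U$ of a Borel subset of ${\cal P}$ into itself that replaces a state $z$ by the data on a later Cauchy surface of its maximal development. The two surfaces are identified along a timelike flow. We require every point of the new surface to lie at least a proper time $\delta(z)>0$ after the old one, with $\delta$ Borel. An equilibrium ensemble is a probability measure invariant under some such $U$.

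\begin{corollary}
If $\Sigma$ is not a spherical space form, every equilibrium ensemble gives probability zero to the rolling data. For any $\Sigma$, almost no rolling state of an equilibrium ensemble develops an event horizon.
\end{corollary}

\noindent{\it Proof.} The quotient map onto ${\cal P}$ is open. So ${\cal P}$ is second countable, and convergent sequences lift to convergent sequences of data. By Poincar\'e's theorem, almost every $z$ is the limit of a subsequence of $U^iz$. The same theorem, applied to the sets $\{\delta>\epsilon\}$, gives $\sum_i\delta(U^iz)=\infty$ almost surely. Proper time from $\Sigma_0$ is bounded on every compact slab, so the surfaces carrying $U^iz$ eventually pass every compact set. The development of $z$ is therefore recurrent with untwisted returns, and Theorem~\ref{th:main} applies. \hfill$\square$

In \cite{hm2} the loss of equilibrium was attributed to a failure of Liouville's theorem. No such failure is needed here. An invariant measure may well give weight to the excluded states, but it cannot then be normalized. For the role of infinite phase space volume in cosmology, see \cite{cc,sw}.

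\item Causal patches.

A causal patch is a proper part of spacetime only because the observer has a horizon. By Theorem~\ref{th:main}(a), one such observer is enough to stop the classical state of a generic closed universe from ever recurring. This holds for every topology, including $S^3$, and it does not matter whether the horizon is cosmological or belongs to a black hole. In this precise sense, causal patches and Poincar\'e cycles of the whole universe exclude each other, as Ref.~\cite{hm2} suggested. The theorem does not address the recurrence of one patch by itself, or the quantum recurrences of Ref.~\cite{dks}.

\item Which universes can be exactly cyclic?

Following the definition of periodicity in \cite{bst}, call $M$ {\em cyclic} if it has an isometry $\Psi$, preserving the time orientation, with $p\ll\Psi(p)$ for all $p$. Here we need neither the generic condition nor any restriction on twisting.

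\begin{theorem}
\label{th:cyclic}
A closed, connected, orientable three-manifold $\Sigma$ is the Cauchy surface of a cyclic spacetime obeying the NEC if and only if it carries one of the geometries $S^3$, $S^2\times\mathbb{R}$ or $\mathbb{E}^3$.
\end{theorem}

\noindent{\it Proof.} These geometries have nonnegative Ricci curvature, so for them the static metric $-dt^2+h$ is an example.

For any other $\Sigma$, geometrization implies that $\pi_1(\Sigma)$ contains a free group of rank two, or that $\Sigma$ is a Sol or Nil manifold \cite{afw}. The group has exponential growth in the first two cases and quartic growth in the third. The isoperimetric inequality of Coulhon and Saloff-Coste \cite{csc} states that at least quartic growth implies, for compact sets $E$ in the universal cover $\tilde\Sigma$,
\be
\label{eq:iso}
{\rm area}(\partial E)\geq c\,\vol(E)^{3/4}.
\ee
We show that this is incompatible with a cyclic spacetime.

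Write $p\sim q$ if $p\ll\Psi^kq$ and $q\ll\Psi^kp$ for some $k\geq1$, and hence for all larger $k$. This is an equivalence relation with open classes, so it has only one class. By compactness, after replacing $\Psi$ by a power, every point of $\Sigma_0$ lies in the chronological past of every point of $\Psi(\Sigma_0)$. Put $\Sigma^k=\Psi^{-k}(\Sigma_0)$. These slices are all isometric, and so are the slabs between consecutive ones.

Pass to the universal cover. Choose $p\in\tilde\Sigma^0$, a lift of $\Psi$ with $\Psi^{-1}p\ll p$, and a small closed ball $D\subset\tilde\Sigma^0$ about $p$ with $\Psi^{-1}D\subset I^-(p)$. Take $\Sigma^*=\Sigma^0$, and let $f$ be a bump function supported in $D$ with $0\leq f\leq1=f(p)$. With $P=J^-(D)$, we have
\be
\label{eq:nest}
\Psi^{-1}P\subset I^-(p)\subset J^-(D_s)\subset P,\qquad0<s<1 .
\ee
Since $I^-(p)$ is open, all the fronts lie in $P\setminus\Psi^{-1}P$.

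Let $v_k$ be the three-volume of $P\cap\tilde\Sigma^k$. Let $V_k$ be the four-volume of the part of $P$ between $\tilde\Sigma^{k+1}$ and $\tilde\Sigma^k$, with $V_{-1}=0$. Flowing that part to the past along a fixed timelike vector field on the slab gives $V_k\leq Cv_{k+1}$. The part of $\Psi^{-1}P$ in the same slab has volume $V_{k-1}$. So the volume of $P\setminus\Psi^{-1}P$ between $\tilde\Sigma^{k+1}$ and $\tilde\Sigma^0$ is a telescoping sum, equal to $V_k$.

By (\ref{eq:ray}), $(y^3)'\leq3by^2$ on live rays. Together with (\ref{eq:vol}), this gives $\int y^3d\mu\leq C+3bV_k$ for the rays that are live at $\tilde\Sigma^{k+1}$. H\"older's inequality then yields
\[
A(\Sigma^{k+1})\leq C(1+v_{k+1})^{2/3}.
\]
On the other hand, (\ref{eq:nest}) shows that $J^-(D_s)\cap\tilde\Sigma^{k+1}$ has volume at least $v_k$. So (\ref{eq:area}) and (\ref{eq:iso}) give $A(\Sigma^{k+1})\geq c\,v_k^{3/4}$. Therefore $1+v_{k+1}\geq c'v_k^{9/8}$, with $c'>0$ independent of $k$.

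If $v_k$ were unbounded, it would consequently grow doubly exponentially. But the past of a unit ball in $\tilde\Sigma^k$ meets $\tilde\Sigma^{k+1}$ in a set covered by a bounded number of unit balls, so $v_k$ grows at most exponentially. Hence $v_k$ is bounded.

Finally, let $n_k(x)$ be the number of lifts of $x\in\Sigma^k$ that lie in $I^-(p)$. It is finite, it is positive for $k\geq1$, and $v_k\geq\vol(\Sigma_0)\min n_k$. Any point of $\Sigma^{k+1}$ is joined to any point of $\Sigma^k$ by a timelike curve. Lifting these curves gives $\min n_{k+1}\geq\max n_k$. As $v_k$ is bounded, $n_k$ is a constant function for large $k$.

The open set $I^-(p)\cap\tilde\Sigma^k$ is then also closed. Indeed, a boundary point outside the set would give some nearby points of $\Sigma^k$ one lift too many. So the set is all of $\tilde\Sigma^k$, and $\pi_1(\Sigma)$ is finite. This contradicts our choice of $\Sigma$. \hfill$\square$

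Under the NEC, then, periodic time dependence allows no topology that is not already available to static product universes.

\end{itemize}

\section{Discussion}

Can the Universe return to its initial state? In classical general relativity with a rolling inflaton, it can do so only if space is spherical and every observer eventually sees all of spacetime. The obstruction is geometric. A horizon, or a direction in which space can be unwrapped, provides light fronts that cannot shrink away. Focusing forces their mean area to grow from one return to the next, while the return of the geometry keeps that area bounded.

This proves the no-recurrence claim of Refs.~\cite{hm1,hm2} for a large class of universes, with no landscape model and no expansion in perturbations. It also shows that the claim needs its hypotheses, since recurrent universes exist on every spherical space form. For all other topologies, it extends Tipler's conclusion to matter that violates the strong energy condition, and so to inflation.

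There are limits to what we have shown. The results are classical and concern closed universes, and quantum violations of the NEC lie outside them. They rule out equilibrium ensembles, but they do not derive the preference for high scale inflation proposed in \cite{hm1,hm2}, or explain why the initial entropy was low.

One question remains within the classical theory. Theorem~\ref{th:main}(b) uses untwisted returns to keep the gradient of $f$ bounded in the late windows. We do not know whether it holds when states are also identified under large diffeomorphisms. Theorems~\ref{th:main}(a) and \ref{th:cyclic} are free of this restriction.

\section*{References}
\begin{thebibliography}{99}

\bibitem{gh} G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15} (1977) 2738.

\bibitem{dks} L.~Dyson, M.~Kleban and L.~Susskind, JHEP {\bf 10} (2002) 011.

\bibitem{as} A.~Albrecht and L.~Sorbo, Phys.\ Rev.\ D {\bf 70} (2004) 063528.

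\bibitem{cdd} S.~M.~Carroll, N.~Diachenko and S.~Dulani, {\it Toward a phenomenologically acceptable quantum cyclic universe}, arXiv:2605.30405.

\bibitem{hm1} R.~Holman and L.~Mersini-Houghton, Phys.\ Rev.\ D {\bf 74} (2006) 123510.

\bibitem{hm2} R.~Holman and L.~Mersini-Houghton, {\it Why did the Universe start from a low entropy state? Implications for holography, complementarity and eternal inflation}, arXiv preprint (December 2005).

\bibitem{tipler} F.~J.~Tipler, Nature {\bf 280} (1979) 203.

\bibitem{gal84} G.~J.~Galloway, Commun.\ Math.\ Phys.\ {\bf 96} (1984) 423.

\bibitem{ks} M.~Kleban and L.~Senatore, JCAP {\bf 10} (2016) 022.

\bibitem{gal00} G.~J.~Galloway, Ann.\ Henri Poincar\'e {\bf 1} (2000) 543.

\bibitem{gl1} G.~J.~Galloway and E.~Ling, {\it Topology and singularities in cosmological spacetimes obeying the null energy condition}, arXiv:1705.06705.

\bibitem{gl2} G.~J.~Galloway and E.~Ling, {\it A simplified proof of a cosmological singularity theorem}, arXiv:2512.10699.

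\bibitem{he} S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).

\bibitem{cdgh} P.~T.~Chru\'sciel, E.~Delay, G.~J.~Galloway and R.~Howard, Ann.\ Henri Poincar\'e {\bf 2} (2001) 109.

\bibitem{ming} E.~Minguzzi, {\it Volume and area theorems for cosmological spacetimes via the Cauchy Busemann function}, arXiv:2611.38933.

\bibitem{agol} I.~Agol, Doc.\ Math.\ {\bf 18} (2013) 1045.

\bibitem{grant} J.~D.~E.~Grant, {\it Areas and volumes for null cones}, arXiv:1008.0524.

\bibitem{milnor} J.~Milnor, J.\ Diff.\ Geom.\ {\bf 2} (1968) 1.

\bibitem{bs} A.~N.~Bernal and M.~S\'anchez, Lett.\ Math.\ Phys.\ {\bf 77} (2006) 183.

\bibitem{ring} H.~Ringstr\"om, {\it The Cauchy Problem in General Relativity} (European Mathematical Society, 2009).

\bibitem{afw} M.~Aschenbrenner, S.~Friedl and H.~Wilton, {\it 3-Manifold Groups} (European Mathematical Society, 2015).

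\bibitem{cc} S.~M.~Carroll and J.~Chen, arXiv:hep-th/0410270.

\bibitem{sw} J.~S.~Schiffrin and R.~M.~Wald, Phys.\ Rev.\ D {\bf 86} (2012) 023521.

\bibitem{bst} J.~Bi\v{c}\'ak, M.~Scholtz and P.~Tod, arXiv:1003.3402.

\bibitem{csc} T.~Coulhon and L.~Saloff-Coste, Rev.\ Mat.\ Iberoamericana {\bf 9} (1993) 293.

\end{thebibliography}

\end{document}
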